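\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}

\newcommand{\om}{\omega}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}(\mathcal{I}^*)}
\newcommand{\LL}{\mathbb{L}(\mathcal{I}^*)}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\stem}{\mathrm{stem}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\mr}{\mathring}
\newcommand{\rest}{\!\upharpoonright\!}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{Shorter ways of destruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To \emph{$+$-destroy} an ideal $\I$ is to add an $\I$-positive set almost disjoint from all ground model members of $\I$. We give short proofs of the following results of Farkas and Zdomskyy: (1) a tall Borel ideal can be $+$-destroyed iff its Mathias-Prikry generic real $+$-destroys it iff $\cov^*(\I,+)>\om$; (2) its Laver-Prikry generic real does so iff $\non^*(\I,+)=\om$; (3) an analytic P-ideal is $+$-destroyed by its Laver-Prikry forcing iff it is fragile.

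The proofs of (1) and (2) use neither filter games nor determinacy. The proof of (3) uses no rank functions and works directly with the definition of fragility. We also show that (3) holds for coanalytic P-ideals.
\end{abstract}

\maketitle

\section{Motivation}\label{mot}

\subsection*{Ideals and $+$-destruction}
Throughout, $\I$ is a proper ideal on $\om$ containing the finite sets, $\I^+=\mathcal{P}(\om)\setminus\I$, and $\I^*$ is the dual filter. Two sets are \emph{almost disjoint} if their intersection is finite, and $A\subseteq^*B$ means that $A\setminus B$ is finite. The ideal is \emph{tall} if no infinite set is almost disjoint from all of its members. It is a \emph{P-ideal} if every countable $\mathcal{A}\subseteq\I$ has a \emph{pseudounion} in $\I$, that is, a $B\in\I$ with $A\subseteq^*B$ for all $A\in\mathcal{A}$.

An analytic or coanalytic ideal is reinterpreted in forcing extensions by means of its code, and $\I^V$ denotes its ground model version. A set $X$ in an extension \emph{$+$-destroys} $\I$ if $X\in\I^+$ and $X$ is almost disjoint from every member of $\I^V$. A forcing notion \emph{can $+$-destroy} $\I$ if some condition forces that there is such a set, and it \emph{$+$-destroys} $\I$ if every condition does.

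Of the two cardinal invariants attached to this notion, we only need to know when they are uncountable. For a tall $\I$,
\begin{itemize}
\item $\cov^*(\I,+)>\om$ iff for every countable $\mathcal{A}\subseteq\I$ some $X\in\I^+$ is almost disjoint from all members of $\mathcal{A}$;
\item $\non^*(\I,+)>\om$ iff for every countable $\mathcal{Y}\subseteq\I^+$ some $B\in\I$ has infinite intersection with all members of $\mathcal{Y}$.
\end{itemize}

\subsection*{Two forcing notions}
The \emph{Mathias-Prikry forcing} $\MM$ consists of the pairs $(s,F)\in[\om]^{<\om}\times\I^*$, where $(s',F')\leq(s,F)$ if $s'$ end-extends $s$, $s'\setminus s\subseteq F$, and $F'\subseteq F$. For a filter $G$ on it, $Y_G$ is the union of the first coordinates of the members of $G$.

The \emph{Laver-Prikry forcing} $\LL$ consists of the trees $T\subseteq{}^{<\om}\om$ with a node $\stem(T)$, comparable with all nodes of $T$, such that
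\[ \ext_T(t)=\{n:t^\frown n\in T\}\in\I^*\quad\text{for all }t\in\spl(T)=\{t\in T:\stem(T)\subseteq t\}.\]
It is ordered by inclusion. If $t\in\spl(T)$, the nodes of $T$ comparable with $t$ form a condition $T_t\leq T$ with stem $t$. The intersection of two conditions with stem $t$ is again a condition with stem $t$. For a filter $G$ on $\LL$, let $r_G$ be the union of the stems of its members and let $Y_G=\mathrm{ran}(r_G)$.

For both forcing notions, a generic $Y_G$ is almost disjoint from each $A\in\I^V$, because we can delete $A$ from $F$, or from all $\ext_T(t)$ with $t\in\spl(T)$. For $\LL$, it also has infinite intersection with each ground model $Y\in\I^+$, because a stem can be extended by arbitrarily large elements of $Y$.

\begin{df} (see \cite[Def.~6.1]{FZ})
The ideal $\I$ is \emph{fragile} if some function $f:Y\to[\om]^{<\om}$ with $Y\in\I^+$ satisfies both of the following:
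\begin{itemize}
\item[(F1)] $\{n\in Y:f(n)\cap A\ne\emptyset\}\in\I$ whenever $A\in\I$;
\item[(F2)] $\bigcup_{n\in H}f(n)\in\I^+$ whenever $H\subseteq Y$ is infinite.
\end{itemize}
\end{df}

Our subject is the following theorem. It collects the characterisations that Farkas and Zdomskyy obtained for these two forcing notions; (C) is the part with the most involved proof.

\begin{thm}\label{orig} {\em (see \cite[Cor.~5.2, Cor.~5.4, Thm.~6.9]{FZ})}
\begin{itemize}
\item[(A)] A tall Borel ideal $\I$ is $+$-destroyed by the $\MM$-generic iff it is $+$-destroyed by $\MM$ iff it is $+$-destroyed by some forcing notion iff $\cov^*(\I,+)>\om$.
\item[(B)] A tall Borel ideal $\I$ is $+$-destroyed by the $\LL$-generic iff $\non^*(\I,+)=\om$.
\item[(C)] For an analytic P-ideal $\I$, $\LL$ can $+$-destroy $\I$ iff $\I$ is fragile.
\end{itemize}
\end{thm}

\subsection*{The role of games and ranks}
In \cite{FZ}, (A) and (B) are derived from Borel determinacy and Laflamme's descriptions of the winning strategies in two filter games \cite{Laf}. These games are also determined for coanalytic ideals (see \cite{KSa} and \cite{KSt}). For closely related results on Borel and analytic ideals see \cite{LR} and \cite{DSR}. The corresponding dichotomies in the Solovay model are studied in the recent preprint \cite{Sol}, whose methods we have not compared with ours.

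We replace the games by two short constructions of generic filters over a countable model. For (A), we cover a positive set by two generic reals. Building two generics in alternation is an old idea, familiar from Mostowski's pair of Cohen reals that jointly code a given real (see \cite[Sec.~1]{FH}). For (B), we steer a generic real into a member of the ideal. The lemma which does this is an adaptation to $\LL$ of Hathaway's Main Lemma for tree Hechler forcing (see \cite{FH}). It rests on the rank analysis of Baumgartner and Dordal \cite{BD}; compare also \cite[Thm.~8]{Mi}.

The only earlier proof of (C) known to us is the original one, a rank argument in the style of Brendle and Hru\v{s}\'ak \cite{BH}. It chooses names for a fast growing sequence of large finite blocks of the new set, and assigns a transfinite rank function to each block. The nodes of rank one give countably many functions. To handle them simultaneously, fragility is first reformulated in terms of sequences of functions \cite[Lem.~6.8]{FZ}.

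We take a pseudounion at the very beginning and then read the new set one point at a time. This attaches a single finite set to each node, and the differences between consecutive sets satisfy (F1) automatically. The blocks, the ranks, and the reformulation are no longer needed. Our finite sets come from the usual notion of a stem favouring a statement (see \cite{BH}). From \cite{FZ} we keep the easy implication, the use of Solecki's theorem, the use of tallness to see that an exceptional set is finite, and the shrinking of a domain by a pseudounion. All steps are proved below, and no result of \cite{FZ} is assumed.

\smallskip
Section~\ref{prel} states the standard results that we use. In Section~\ref{gen} we prove (A) and (B). In Section~\ref{frag}, which is independent of Section~\ref{gen}, we prove (C). In Section~\ref{rem} we combine the two methods to remove Solecki's theorem from the proof of (C), and so extend it to coanalytic P-ideals.

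\section{Submeasures and absoluteness}\label{prel}

An \emph{lsc submeasure} is a monotone subadditive map $\varphi:\mathcal{P}(\om)\to[0,\infty]$ which vanishes on $\emptyset$, is finite on finite sets, and satisfies $\varphi(X)=\sup_k\varphi(X\cap k)$ for all $X$. Put $\Exh(\varphi)=\{X\subseteq\om:\lim_k\varphi(X\setminus k)=0\}$.

\begin{thm}\label{solecki} {\em (see \cite{So})}
Every analytic P-ideal equals $\Exh(\varphi)$ for some lsc submeasure $\varphi$.
\end{thm}

Such a $\varphi$ is countably subadditive. Hence
\[\tag{$\ast$} \text{if each $F_j$ is finite and }\sum_j\varphi(F_j)<\infty,\text{ then }\bigcup_jF_j\in\Exh(\varphi).\]

Let $\I$ be analytic or coanalytic. If $\psi$ is a Boolean combination of analytic conditions, then ``$\psi(X)$ for all $X\subseteq\om$'' is $\boldsymbol{\Pi}^1_2$, so by Shoenfield's theorem it persists to forcing extensions. This covers (F2), the equality $\I=\Exh(\varphi)$, and every other statement said to persist below.

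By a \emph{model} we mean a countable $M\prec H(\theta)$, with $\theta$ large and regular, which contains $\I$ and its code. For $\PP\in M$, a filter $G$ on $\PP\cap M$ is \emph{$M$-generic} if it meets every dense open $D\subseteq\PP$ in $M$. If $\mr X\in M$ is a name for a subset of $\om$, put $\mr X[G]=\{k:\exists\,p\in G\;\,p\Vdash k\in\mr X\}$. The forcing theorem over the transitive collapse of $M$, followed by Mostowski's absoluteness theorem, gives the next fact.

\begin{fact}\label{abs}
If $G$ is $M$-generic and some $p\in G$ forces $\mr X\in\I$, then $\mr X[G]\in\I$. The same holds with $\I^+$ in place of $\I$.
\end{fact}

\section{The two generic reals}\label{gen}

In this section $\I$ is analytic or coanalytic. In the first construction two filters take turns: while one of them meets a dense set, the other one collects the points of a given set $X$.

\begin{lem}\label{two}
Let $M$ be a model, let $p\in\MM\cap M$, and let $X\subseteq\om$ be almost disjoint from every member of $\I\cap M$. Then there are $M$-generic filters $G_0,G_1\ni p$ such that $X\subseteq^*Y_{G_0}\cup Y_{G_1}$.
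\end{lem}
\begin{proof}
List the dense open sets in $M$ as $(D_n)_{n\in\om}$, each occurring at an even and at an odd index. We choose conditions $p_n=(s_n,F_n)\in M$ and integers $m_0<m_1<\cdots$ such that
\[ s_n\subseteq m_n\quad\text{and}\quad X\setminus m_n\subseteq F_n.\]
Whatever $p_n\in M$ is, every large enough $m_n$ will do. Start with $p_0=p_1=p$ and suitable $m_0<m_1$. Given $p_n$, $m_n$, and $m_{n+1}$, the pair
\[ \big(s_n\cup(X\cap[m_n,m_{n+1})),\,F_n\big)\]
extends $p_n$, and it lies in $M$ because its first coordinate is finite. Extend it to some $p_{n+2}\in D_n\cap M$ and choose $m_{n+2}$.

For $i=0,1$, the decreasing sequence $(p_{2n+i})_{n\in\om}$ generates an $M$-generic filter $G_i$. Since $X\cap[m_n,m_{n+1})\subseteq s_{n+2}$ for all $n$, we have $X\setminus m_0\subseteq Y_{G_0}\cup Y_{G_1}$.
\end{proof}

\begin{thm}\label{mathias}
For a tall analytic or coanalytic $\I$, the following are equivalent: (a)~$\MM$ forces that $Y_{\mr G}$ $+$-destroys $\I$. (b)~$\MM$ $+$-destroys $\I$. (c)~Some forcing notion can $+$-destroy $\I$. (d)~$\cov^*(\I,+)>\om$.
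\end{thm}
\begin{proof}
Clearly (a)$\to$(b)$\to$(c). If (d) fails, there are $A_n\in\I$ $(n\in\om)$ such that every set almost disjoint from all $A_n$ belongs to $\I$. This persists to forcing extensions, so (c) fails.

(d)$\to$(a): Otherwise some $p$ forces $Y_{\mr G}\in\I$. Take a model $M\ni p$ and, by (d), an $X\in\I^+$ almost disjoint from all members of $\I\cap M$. Let $G_0,G_1$ be as in Lemma~\ref{two}. By Fact~\ref{abs}, both $Y_{G_0}$ and $Y_{G_1}$ belong to $\I$. Hence so does $X$, a contradiction.
\end{proof}

We turn to $\LL$. In the following version of the Main Lemma of \cite{FH}, the sets $E_t$ need not belong to the model.

\begin{lem}\label{steer}
Let $M$ be a model and $T\in\LL\cap M$. For $t\in\spl(T)$, let $E_t\subseteq\om$ meet every member of $\I^+\cap M$. Then there is an $M$-generic $G\ni T$ such that $r_G(j)\in E_{r_G\upharpoonright j}$ for all $j\geq|\stem(T)|$.
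\end{lem}
\begin{proof}
Let $S\leq T$ and a dense open $D$ be in $M$. As $M$ is countable, it suffices to find an $S'\leq S$ in $D\cap M$ whose stem is reached from $\stem(S)$ by steps $t\mapsto t^\frown n$ with $n\in E_t$.

Give rank $0$ to the stems of members of $D$. Recursively, give rank $\alpha>0$ to a node $t$ without smaller rank if $\{n:t^\frown n\text{ has rank}<\alpha\}\in\I^+$. If $t$ gets no rank, then $\{n:t^\frown n\text{ gets no rank}\}\in\I^*$. Such a $t$ would therefore be the stem of a condition $U$ with no ranked node in $\spl(U)$, and $U$ would have no extension in $D$. So every node has a rank, and the rank function $\varrho$ belongs to $M$.

If $t\in\spl(S)$ and $\varrho(t)>0$, then $\{n\in\ext_S(t):\varrho(t^\frown n)<\varrho(t)\}$ belongs to $\I^+\cap M$, so it meets $E_t$. Finitely many permitted steps thus lead from $\stem(S)$ to a $u\in\spl(S)$ of rank $0$. Pick $U\in D\cap M$ with stem $u$, and let $S'=S_u\cap U$.
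\end{proof}

\begin{thm}\label{laver}
Let $\I$ be tall and analytic or coanalytic. If $\non^*(\I,+)=\om$, then $\LL$ forces that $Y_{\mr G}$ $+$-destroys $\I$. Otherwise it forces $Y_{\mr G}\in\I$.
\end{thm}
\begin{proof}
In the first case, there are $Y_n\in\I^+$ $(n\in\om)$ such that each member of $\I$ is almost disjoint from some $Y_n$. This persists to the extension, where $Y_G$ has infinite intersection with every $Y_n$. Hence $Y_G\in\I^+$.

In the second case, suppose that $T\Vdash Y_{\mr G}\in\I^+$. Take a model $M\ni T$ and a $B\in\I$ which meets all members of $\I^+\cap M$. Lemma~\ref{steer} with $E_t=B$ gives an $M$-generic $G\ni T$ with $Y_G\subseteq^*B$, contrary to Fact~\ref{abs}.
\end{proof}

\section{Fragile P-ideals}\label{frag}

The next lemma shows that a set destroying a tall P-ideal is covered, along the generic branch, by ground model functions with property (F1). It needs no definability assumption.

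\begin{lem}\label{cover}
Let $\I$ be a tall P-ideal, let $\mr X$ be an $\LL$-name for a subset of $\om$, and let $T_0$ force that $\mr X$ is almost disjoint from every member of $\I^V$. Then there are a $T\leq T_0$, a finite $K\subseteq\om$, and functions $f_t:\ext_T(t)\to[\om]^{<\om}$ $(t\in\spl(T))$, each satisfying {\em (F1)}, such that
\[\tag{$\star$} T\Vdash\mr X\subseteq K\cup\bigcup_{j\geq|\stem(T)|}f_{\mr r\upharpoonright j}(\mr r(j)),\]
where $\mr r$ is the name of $r_G$.
\end{lem}
\begin{proof}
Say that $t\in{}^{<\om}\om$ \emph{excludes} $B\subseteq\om$ if some condition with stem $t$ forces $\mr X\cap B=\emptyset$. The sets excluded by $t$ are closed under subsets and finite unions. Put
\[ X_t=\big\{k\in\om:t\text{ does not exclude }\{k\}\big\}.\]
Then $X_t$ is disjoint from every set that $t$ excludes.

Call $t$ \emph{good} if it excludes a tail $B\setminus m$ of every $B\in\I$. For each $t$ which is not good, pick a counterexample $B_t\in\I$, and let $A\in\I$ be a pseudounion of these countably many sets. Choose $T\leq T_0$ and $m$ such that $T\Vdash\mr X\cap A\subseteq m$. Each $t\in\spl(T)$ excludes $A\setminus m$, as $T_t$ shows, and $A\setminus m$ contains a tail of each counterexample. Hence every $t\in\spl(T)$ is good.

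If $t$ is good, then $X_t$ is almost disjoint from all members of $\I$, so it is finite by tallness. We may therefore define
\[ K=X_{\stem(T)}\quad\text{and}\quad f_t(n)=X_{t^\frown n}\setminus X_t\qquad(t\in\spl(T),\;n\in\ext_T(t)).\]

To check (F1), let $t\in\spl(T)$ and $B\in\I$. The set $B\setminus X_t$ is covered by an excluded tail of $B$ and finitely many excluded singletons, so $t$ excludes it. Let $S$ witness this. For every $n\in\ext_S(t)\cap\ext_T(t)\in\I^*$, the condition $S_{t^\frown n}$ shows that $t^\frown n$ excludes $B\setminus X_t$ as well, and so $f_t(n)\cap B=\emptyset$.

To check ($\star$), let $G\ni T$ be generic, $r=r_G$, and $k\in\mr X[G]$. Some $S\leq T$ in $G$ forces $k\in\mr X$. Conditions with the same stem are compatible, so $k\in X_{\stem(S)}$. Thus $k\in X_{r\upharpoonright j}$ for some $j\geq|\stem(T)|$. For the least such $j$, either $j=|\stem(T)|$ and $k\in K$, or else $k\in f_{r\upharpoonright(j-1)}(r(j-1))$.
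\end{proof}

\begin{thm}\label{main}
Let $\I$ be an analytic P-ideal. If $\I$ is fragile, then $\LL$ $+$-destroys $\I$. If $\I$ is not fragile, then $\LL$ cannot $+$-destroy $\I$.
\end{thm}
\begin{proof}
Let $f:Y\to[\om]^{<\om}$ witness fragility, and let $G$ be generic. The set $H=Y\cap Y_G$ is infinite and (F2) persists, so $X=\bigcup_{n\in H}f(n)\in\I^+$. As $H$ is almost disjoint from all members of $\I^V$, (F1) shows that each $A\in\I^V$ meets $f(n)$ for only finitely many $n\in H$. Hence $X$ $+$-destroys $\I$.

Now suppose that $\I=\Exh(\varphi)$ is not fragile. Then $\I$ is tall: on an infinite set almost disjoint from all members of $\I$, the map $n\mapsto\{n\}$ would witness fragility. Let $T_0$ force that $\mr X\subseteq\om$ is almost disjoint from all members of $\I^V$. We must find an $S\leq T_0$ forcing $\mr X\in\I$. Take $T$, $K$, and $(f_t)$ from Lemma~\ref{cover}. We claim that
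\[ Y_t=\big\{n\in\ext_T(t):\varphi(f_t(n))>2^{-|t|}\big\}\in\I\quad\text{for every }t\in\spl(T).\]

By (F1), the sets $\{n:f_t(n)\cap k\neq\emptyset\}$ $(k\in\om)$ belong to $\I$. Let $C_t\in\I$ be a pseudounion of them. If $H\subseteq Y_t\setminus C_t$ is infinite, then for each $k$ some $n\in H$ satisfies $f_t(n)\cap k=\emptyset$, and so $\varphi\big(\bigcup_{n\in H}f_t(n)\setminus k\big)>2^{-|t|}$. Thus $f_t\rest(Y_t\setminus C_t)$ satisfies (F2) as well as (F1). Since $\I$ is not fragile, $Y_t\setminus C_t\in\I$, which proves the claim.

Let $S\leq T$ have the same stem as $T$, with $\ext_S(t)=\ext_T(t)\setminus Y_t$ for all $t\in\spl(S)$. Then $S$ forces that the $j$th set of the union in ($\star$) has submeasure at most $2^{-j}$. By ($\ast$), $S\Vdash\mr X\in\I$.
\end{proof}

Theorems~\ref{mathias}, \ref{laver}, and \ref{main} together give Theorem~\ref{orig}.

\section{Remarks on coanalytic P-ideals}\label{rem}

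The submeasure was used only to make the union in ($\star$) small. Lemma~\ref{steer} can do this instead, and it applies to ideals which Theorem~\ref{solecki} does not cover.

\begin{prop}
The conclusions of Theorem~\ref{main} hold for every analytic or coanalytic P-ideal $\I$.
\end{prop}
\begin{proof}
The proof for fragile ideals is unchanged. Suppose that $\I$ is not fragile, hence tall, and that $T_0$ forces that $\mr X$ $+$-destroys $\I$. Take $T$, $K$, and $(f_t)$ from Lemma~\ref{cover}, and choose $(C_t)$ as in the last proof. Fix a model $M$ containing these objects and a pseudounion $B\in\I$ of $\I\cap M$. For $t\in\spl(T)$ put
\[ E_t=\{n\in\ext_T(t):f_t(n)\subseteq B\}.\]

We show that $E_t$ meets each $Y\in\I^+\cap M$. The set $Z=(Y\cap\ext_T(t))\setminus C_t$ belongs to $\I^+\cap M$. As $\I$ is not fragile, $f_t\rest Z$ fails (F2). By elementarity, there is an infinite $H\subseteq Z$ in $M$ with $\bigcup_{n\in H}f_t(n)\in\I\cap M$. This union is contained in $B\cup k$ for some $k$. Since $H$ is disjoint from $C_t$, some $n\in H$ satisfies $f_t(n)\cap k=\emptyset$, and then $n\in E_t\cap Y$.

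Let $G\ni T$ be the $M$-generic filter given by Lemma~\ref{steer}. By ($\star$) and the forcing theorem over $M$, we have $\mr X[G]\subseteq K\cup B\in\I$. This contradicts Fact~\ref{abs}.
\end{proof}

The assumption that $\I$ is a P-ideal cannot be dropped. As observed in \cite[Sec.~5 and 6]{FZ}, the eventually different ideal is not fragile, although its Laver-Prikry forcing $+$-destroys it.

\begin{prob}
Is there a variant of Lemma~\ref{cover} for arbitrary tall Borel ideals which yields a combinatorial description of those $\I$ that $\LL$ can $+$-destroy?
\end{prob}

\end{document}
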